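# Hyperscaling amplitudes of polymer rings beyond second order

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The number of long self-avoiding rings, multiplied by the volume of a coil and divided by its exponential growth, tends to a universal amplitude $A(d)$. Duplantier obtained $A(d)$ to order $\varepsilon^2$, where $\varepsilon=4-d$. We calculate the next two orders: the $\varepsilon^3$ term in closed form and the $\varepsilon^4$ term numerically. The same calculation gives the ratio $R_\xi^+$ of the $O(n)$ model to order $\varepsilon^4$ for every $n$. The amplitudes built with the gyration radius of a chain or of a ring are found in closed form to order $\varepsilon^3$. In three dimensions the series give $A/2\simeq0.176$, close to the value suggested by modern polygon counts and far from the early lattice estimate $0.08$.

## I. INTRODUCTION

Near a critical point below four dimensions, the singular free energy contained in a correlation volume is universal [1]. Privman and Redner [2] formulated the corresponding statement for polymers.

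Let $p_N$ count rooted, oriented $N$-step self-avoiding rings. Let $\mu$ be the connective constant, $v_0$ the volume per site, and $\tau$ the parity factor of the lattice (2 for a hypercubic one). If $R^2$ is the mean-square end-to-end distance of an open $N$-step chain, the limit

$$A(d)=\lim_{N\to\infty}\frac{p_N\,(R^2)^{d/2}}{\mu^Nv_0\tau}\equiv\Big(\frac d{2\pi}\Big)^{d/2}\mathcal A \tag{1.1}$$

is universal. One may replace $R^2$ by the squared gyration radius $R_G^2$ of the chain or $\mathring R_G^2$ of the ring. Normalized to their Brownian values, the resulting amplitudes are

$$\mathcal A_G=\aleph^{d/2}\mathcal A,\quad \mathring{\mathcal A}_G=\mathring\aleph^{d/2}\mathcal A,\qquad \aleph=\lim 6R_G^2/R^2,\quad\mathring\aleph=\lim12\mathring R_G^2/R^2. \tag{1.2}$$

Duplantier [3] calculated $\mathcal A$ to order $\varepsilon^2$. He deduced $\mathcal A_G$ from the two-loop $\aleph$ of Benhamou and Mahoux [4], and checked his result against the $\varepsilon^2$ expansion of $R_\xi^+$ [5]. The three-loop energy correlator of Calabrese, Pelissetto and Vicari [6] later gave $\mathring\aleph$ to the same order.

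To our knowledge none of these expansions has been carried further (see the review [7]), although longer series exist at fixed $d=3$ [6,8]. The $\varepsilon^3$ term of $\aleph$ quoted in Appendix D of [9] is the value that imposes $\aleph=1/2$ at $d=1$, not a three-loop result.

With $y=\varepsilon/8$ and $\zeta_k=\zeta(k)$, our results are

$$\begin{aligned}\mathcal A={}&1-y+\Big(\frac{23}4+\frac{\pi^2}2+\frac{14}3\lambda\Big)y^2\\&+\Big(\frac38-\frac{23}{12}\pi^2-13\zeta_3+\frac53\lambda+\frac{56}3\lambda_1\Big)y^3+626.82\,y^4+O(y^5),\end{aligned}\tag{1.3}$$

$$\aleph=1-\frac y{12}-\Big(\frac1{144}+\frac53\lambda\Big)y^2-\Big(\frac{665}{864}+\frac{169}{144}\zeta_3+\frac{247}{36}\lambda+\frac{20}3\lambda_1\Big)y^3+O(y^4),\tag{1.4}$$

$$\begin{aligned}\mathring\aleph={}&1+y+\Big(\frac{11}4-\frac{\pi^2}6-\frac{21}4\zeta_3-\frac73\lambda\Big)y^2\\&+\Big(\frac{87}8+\frac{\pi^2}3-\frac{719}8\zeta_3-\frac{61}6\lambda-\frac{28}3\lambda_1-3\lambda_2\Big)y^3+O(y^4).\end{aligned}\tag{1.5}$$

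In terms of $\mathrm{Ls}_j=-\int_0^{2\pi/3}\ln^{j-1}(2\sin\frac\phi2)\,d\phi$, the constants are

$$\begin{aligned}\lambda&=\sqrt3\,\mathrm{Ls}_2=1.171954,\qquad \lambda_1=\sqrt3\,(\mathrm{Ls}_3+\pi^3/18)-\lambda\ln3=-2.018788,\\ \lambda_2&=48\,\mathrm{Li}_4(\tfrac12)+2\ln^42-2\pi^2\ln^22-\tfrac{17}{30}\pi^4=-39.381582.\end{aligned}$$

The ratio $R_\xi^+$ for general $n$ is given by (2.2) and (5.4). All of these are asymptotic expansions, derived within the perturbative renormalization group.

We take from the literature the massive vacuum master integrals [10–13], the five-loop vacuum counterterm [14,15] and the critical exponents [16]. The three-loop two-point function at zero momentum has been used before, in the calculation of the renormalized coupling [17]. The new work is the reduction, by integration by parts [18], of the four-loop correlation length and of the gyration radii to those master integrals.

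Section II expresses the amplitudes through three dimensionless ratios. Sections III–V calculate the first ratio and Section VI the other two. Section VII considers $d=3$. The reductions are derived in the Appendices.

## II. CONTINUOUS LIMIT

We use the Lagrangian $\frac12(\nabla\Phi)^2+\frac12t\Phi^2+\frac18g_0(\Phi^2)^2$ in dimensional regularization, and write

$$e=\varepsilon/2,\qquad b=1/e,\qquad\delta=1-2e,\qquad g=g_0\Gamma(1+e)/(4\pi)^{d/2}.$$

Let $f$ be the free energy density multiplied by $2(4\pi)^{d/2}/[n\Gamma(1+e)]$. Put $\Gamma^{(2)}(k)=U+Zk^2+\dots$, $\chi=1/U$ and $\xi^2=Z/U$. Denote the second responses to a modulation of $t$ with wave vectors $\pm q$ by $f_{tt}+q^2f_q+\dots$ and $\chi_{tt}+q^2\chi_q+\dots$. The ratios

$$P=f_{ttt}\,\xi^d\Big(\frac U{U_t}\Big)^3,\qquad Q=\frac{6f_qU_t}{f_{ttt}\xi^2U},\qquad\Theta=-\frac{\chi_qU^4}{2ZU_t^2}\tag{2.1}$$

equal 1 in the free theory. They contain no analytic background and are independent of the normalizations of $\Phi$ and $t$. They therefore tend to universal values $P^*,Q^*,\Theta^*$ as $t\to0$.

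In this limit $U/U_t=t/\gamma$. Since $(R_\xi^+)^d$ is the limit of $\alpha t^2C_{\rm sing}\xi^d$,

$$(R_\xi^+)^d=\frac{n\,\Gamma(1+e)}{2(4\pi)^{d/2}}\,\gamma^3P^*.\tag{2.2}$$

At $n=0$, $t$ is Laplace conjugate to the length $T$ of an Edwards chain [19,3]. Let $\mathcal Z$ and $\mathring{\mathcal Z}$ be the partition functions of a chain and of a rooted, oriented ring.

- $\chi$, $\chi\xi^2$ and $-\chi_q$ are the transforms of $\mathcal Z$, $\mathcal ZR^2/2d$ and $\mathcal ZT^2R_G^2/d$.
- $f_{ttt}$ and $f_q$ are $(4\pi)^{d/2}/\Gamma(1+e)$ times the transforms of $\mathring{\mathcal Z}T^2$ and $\mathring{\mathcal Z}T\mathring R_G^2/d$.

We invert these power laws, using $A=\lim\mathring{\mathcal Z}(R^2)^{d/2}$ [3] and $\alpha=2-\nu d$:

$$\mathcal A=\frac{\Gamma(1+e)}{\Gamma(1+\alpha)}\Big[\frac{\Gamma(\gamma)}{\Gamma(\gamma+2\nu)}\Big]^{d/2}\gamma^3P^*,\tag{2.3}$$

$$\aleph=\frac{6\gamma^2\,\Theta^*}{(\gamma+2\nu)(\gamma+2\nu+1)},\qquad\mathring\aleph=\frac{\Gamma(1+\alpha)\Gamma(\gamma+2\nu)}{\Gamma(1+\gamma)\Gamma(\alpha+2\nu)}\,Q^*.\tag{2.4}$$

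Equation (2.3) restates a relation of [2,3], and the last formula restates one of [6].

## III. PERTURBATIVE EXPANSION

The group factors are

$$p=\frac{n+2}2,\quad s=\frac{n+8}2,\quad\kappa_a=\frac{n^2+6n+20}4,\quad\kappa_c=\frac{5n+22}2,\qquad s^2=\kappa_a+\kappa_c.$$

As usual, all tadpoles are absorbed into a squared mass $M$. Then $f$ is the stationary value of $W(M)-(M-t)^2/2pg$, where $W$ sums the vacuum graphs without cut vertices. With primes on $t,U,W$ denoting $\partial_M$,

$$t'=1-pgW'',\qquad f_{ttt}=W'''/t'^3,\qquad f_q=W_q/t'^2.$$

Hence $t'$ drops out of the first two ratios:

$$P=W'''\,(Z/U)^{2-e}(U/U')^3,\qquad Q=6W_qU'/(W'''Z).\tag{3.1}$$

The expansion parameter is $z=gM^{-e}$. Graphs are evaluated at $M=1$, with measure $\int=\int d^dk/[\pi^{d/2}\Gamma(1+e)]$. Let $x=k^2$ and $G=1/(x+1)$, and define

$$J=\int G=-\frac b{1-e},\qquad\Pi=G*G,\qquad S=G*\Pi,\qquad V_m=\int\Pi^m.$$

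Through four loops,

$$\begin{aligned}\Gamma^{(2)}&=x+1-pz^2S_2(k)+psz^3S_3(k)-pz^4S_4(k),\\S_4&=\kappa_aS_a+3pS_b+\kappa_c(S_c+S_d).\end{aligned}\tag{3.2}$$

Here $S_2(k)=S$, $S_3(k)=G*\Pi^2$, $S_a(k)=G*\Pi^3$ and $S_b(k)=\Pi*(SG^2)$. Graph $c$ is a tetrahedron with one edge doubled and with legs at the ends of the opposite edge. The last graph is

$$S_d(k)=\iint\Pi(l+k)G(l)\,G(l-l')\,G(l'+k)\Pi(l').$$

We write $S_i(k)=S_i-x\rho_i/(2-e)+\dots$. In position space, $\rho_i$ is the graph weighted by one quarter of the squared distance between its legs.

The vacuum graphs contribute $-\frac14pz^2V_2+\frac16psz^3V_3$ to $W$. A term of order $z^m$ scales as $M^{2-(m+1)e}$. Setting $w_2=\frac14(2-3e)V_2$ and $w_3=\frac13\delta V_3$, we get

$$\begin{gathered}W'''=1+pz^2j_2-psz^3j_3+pz^4j_4,\\ j_2=3e(1-3e)w_2,\qquad j_3=4e(1-4e)w_3.\end{gathered}\tag{3.3}$$

The five-loop coefficient $j_4$ carries an overall factor $e$, so only the poles of five-loop graphs are needed. Appendix B gives its $e^0$ term:

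$$j_4^{(0)}=-461.9802\,\kappa_a+402.0759\,p-641.8322\,\kappa_c.\tag{3.4}$$

Substitution in (3.1) gives $\ln P=pz^2P_2-psz^3P_3+pz^4P_4$, where

$$\begin{aligned}P_2&=j_2+\rho_2+(2-7e)S_2,\qquad P_3=j_3+\rho_3+(2-10e)S_3,\\P_4&=j_4+\rho_4+(2-13e)S_4-\frac p2\Big[j_2^2+\frac{\rho_2^2}{2-e}+(1+e-3\delta^2)S_2^2\Big].\end{aligned}\tag{3.5}$$

## IV. CALCULATION OF $\xi^2$

### 4.1 Reduction to master integrals

We need four further integrals:

- $B=\int S\Pi$, the graph with five parallel lines;
- $r_B$, the same graph weighted by one quarter of the squared distance between its vertices;
- $Y=\int S\Pi G$;
- $\tilde S_c$, graph $c$ with the squared total momentum of its doubled edge in the numerator.

Put $\bar B=(4e-3)B/5$. Appendix A establishes the following identities, exact in $d$:

$$\begin{aligned}9\rho_2={}&-(4-e)\delta S_2-6b^2,\\9\rho_3={}&2e(5-e)S_3-4(3-2e)w_2-8bS_2,\\3\rho_a={}&(4+e)S_a-2(5-3e)w_3-4(3-e)bS_3+8b(w_2+bS_2);\end{aligned}\tag{4.1}$$

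$$\begin{aligned}4\delta X_1={}&-\tfrac34[5r_B+(2-3e)\bar B]-3b^2S_2-(2-e)\delta Y,\\S_b={}&-X_1-\tfrac13\delta Y-\tfrac23(bV_2-\bar B),\\9\rho_b={}&6r_B+(2-3e)\bar B+\tfrac43(1-4e)(bV_2-\bar B)\\&-\tfrac13\delta(4-e)(Y+3S_b)-4(1-e)bw_2;\end{aligned}\tag{4.2}$$

$$\begin{aligned}3c_2={}&(2-3e)(\tilde S_c-2Y)+2(1-e)S_c+2b(S_3+V_2)-3w_3-2\bar B-\tfrac83E_1,\\3\rho_c={}&(7e-2)c_2+4e(1-e)S_c-6\delta w_3-\tfrac{16}9\delta E_1\\&+\tfrac23b(\delta S_3-bS_2)-\tfrac16[r_B+(2-3e)\bar B];\end{aligned}\tag{4.3}$$

$$\begin{aligned}9\rho_d={}&3e(5-e)S_d+(7-8e)S_b+(1-e)X_1-(3-6e+2e^2)Y+\tfrac72r_B\\&+\tfrac56(2-e)\Upsilon-4S_3-10b(w_2+bS_2)+(2-4e+e^2)S_2^2.\end{aligned}\tag{4.4}$$

Here $X_1$ and $c_2$ are auxiliary integrals, $E_1=X_1-\delta Y$, and $\Upsilon=2X_1-\bar B+bV_2$.

### 4.2 Laurent expansions

For an $L$-loop integral, the table lists the coefficients of $e^{-L},\dots,e^{4-L}$. The inputs are as follows.

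- The first three rows are Eqs. (197)–(199) of [10].
- The next seven are master integrals number 1 and 3–8 of [11].
- The combination $r_B+e\bar B$ is twice the graph $B$ with one propagator cubed, called PR4d in [12]. Appendix A of [12] gives its poles and relates its finite part to those of $B$ and $Y$.

The remaining rows follow from (4.1)–(4.4).

| | $L$ | $e^{-L}$ | $e^{1-L}$ | $e^{2-L}$ | $e^{3-L}$ | $e^{4-L}$ |
|---|---|---|---|---|---|---|
| $S_2$ | 2 | −3/2 | −9/2 | −6.984139 | −18.008782 | −27.994224 |
| $V_2$ | 3 | 2 | 23/3 | 35/2 | 275/12 | 21.251791 |
| $S_3$ | 3 | −1 | −17/3 | −15.301612 | −46.075112 | −148.350855 |
| $B$ | 4 | −5/2 | −35/3 | −31.701389 | −67.528935 | −140.220543 |
| $Y$ | 4 | 13/8 | 491/48 | 33.465792 | 83.638472 | 142.482921 |
| $V_3$ | 4 | 3/2 | 19/2 | 67/2 | $127/2-3\zeta_3$ | −6.770935 |
| $S_c$ | 4 | −1/4 | −7/3 | −11.769529 | −47.315515 | −139.695412 |
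| $\tilde S_c$ | 4 | 19/8 | 767/48 | 55.370266 | 180.944160 | 496.624640 |
| $S_d$ | 4 | −1/2 | −53/12 | −18.468278 | −68.033466 | −295.653297 |
| $S_a$ | 4 | −3/4 | −25/4 | −23.702417 | −83.954133 | −438.152668 |
| $r_B$ | 4 | 0 | 5/6 | 95/24 | 125/12 | −9.901517 |
| $\rho_2$ | 2 | 0 | 1/2 | −1.062605 | 2.019764 | −4.014874 |
| $\rho_3$ | 3 | 0 | 2/3 | −1.791876 | 5.154163 | −15.643132 |
| $X_1$ | 4 | −1/4 | −97/48 | −259/32 | −17.782493 | 8.521536 |
| $c_2$ | 4 | 1/12 | 1/3 | −0.588620 | 4.458292 | −26.381075 |
| $S_b$ | 4 | −5/8 | −25/12 | −1.450403 | 7.039919 | 5.648063 |
| $\rho_a$ | 4 | 0 | 3/4 | −2.437814 | 9.153199 | −36.483995 |
| $\rho_b$ | 4 | 0 | 0 | −9/16 | −0.432161 | 0.446334 |
| $\rho_c$ | 4 | 0 | 1/4 | −0.562605 | 2.488461 | −11.663367 |
| $\rho_d$ | 4 | 0 | 1/2 | −1.375210 | 6.039528 | −28.084557 |

There are three independent checks.

1. In $d=1$ the graphs are elementary integrals of exponentials. Direct evaluation gives $(\rho_a,\rho_b,\rho_c,\rho_d)/J^4=(\frac{43}{5184},\frac{221}{36000},\frac{1277}{216000},\frac{179}{20250})$, in agreement with (4.1)–(4.4).
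2. The poles of $c_2$ coincide with those of PR9d in [12].
3. After the substitution (5.2) below, the four-loop simple pole of $\ln Z$ is $\frac5{128}p(-n^2+18n+100)$. This reproduces the known anomalous dimension [16].

## V. UNIVERSAL AMPLITUDE

### 5.1 Renormalization

We use minimal subtraction at unit scale. The flow of the renormalized coupling is [16]

$$\beta=-ez_R+sz_R^2-\tfrac32(3n+14)z_R^3+\tfrac1{16}[33n^2+922n+2960+96(5n+22)\zeta_3]z_R^4+\dots\tag{5.1}$$

and the bare coupling obeys $\beta\,dg/dz_R=-eg$.

At the fixed point, any choice of $M$ that keeps $\xi$ finite as $e\to0$ gives the same ratios. We take $\ln M=\mathcal L$, the pole part of $\ln(MZ/U)$. It begins with $p\mathcal L_2z_R^2$, where $\mathcal L_2=-\frac3{2e^2}-\frac{17}{4e}$. Then

$$z=z_R+\frac sez_R^2+\Big(\frac{s^2}{e^2}+\frac c2\Big)z_R^3+\dots,\qquad c=-\frac{2\kappa_c}e+p\Big(\frac4e+\frac{17}2\Big).\tag{5.2}$$

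It follows that

$$\frac{\ln P}p=P_2z_R^2+s\Big(\frac{2P_2}e-P_3\Big)z_R^3+\Big[P_4+3s^2\Big(\frac{P_2}{e^2}-\frac{P_3}e\Big)+cP_2\Big]z_R^4.\tag{5.3}$$

This expression is finite by renormalizability. Inserting (3.4), (3.5) and the table, we obtain

$$\boxed{\begin{aligned}\frac{\ln P}p={}&(4.469117-17.108825\,e+61.37334\,e^2)\,z_R^2\\&+s\,(-13.429479+105.18561\,e)\,z_R^3\\&+(-151.929\,\kappa_a-208.006\,p+112.914\,\kappa_c)\,z_R^4.\end{aligned}}\tag{5.4}$$

At the zero $z_R^*=O(\varepsilon)$ of (5.1), the omitted terms are $O(\varepsilon^5)$. Together with (2.2), this gives $R_\xi^+$ to order $\varepsilon^4$.

The terms through third order have a closed form. Set $\Lambda=\lambda+\lambda_1e+O(e^2)$ and $\Xi=7\zeta_3+\lambda_2e+O(e^2)$. The analytic results collected in [13] read

$$\begin{aligned}&(1-e)\delta S_2=-\frac3{2e^2}+3\Lambda,\qquad e^3(1-e)\delta(1-3e)w_2=1-\frac{11}3e+\frac83e^4\Xi,\\&S_3=-\frac1{e^3}-\frac{17}{3e^2}-\frac{67}{3e}-\frac{229}3+6\zeta_3+\Big(\frac6e+30\Big)\Lambda+O(e).\end{aligned}\tag{5.5}$$

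They give

$$P_2=-1-3e+\Big(\frac{14}3-4e\Big)\Lambda+O(e^2),\qquad\frac{2P_2}e-P_3=4-\frac{20}3\lambda-8\zeta_3+O(e).\tag{5.6}$$

### 5.2 Polymer values

For $n=0$ one has $(p,s,\kappa_a,\kappa_c)=(1,4,5,11)$ and $e=4y$. The fixed point and exponents are [16]

$$\begin{aligned}z_R^*&=y+\tfrac{21}4y^2+(\tfrac{71}8-33\zeta_3)y^3+\dots,\\2\nu&=1+y+\tfrac{15}4y^2+(\tfrac{135}8-33\zeta_3)y^3+547.0533\,y^4+\dots,\\\gamma&=1+y+\tfrac{13}4y^2+(\tfrac{97}8-33\zeta_3)y^3+558.0649\,y^4+\dots\end{aligned}$$

Equations (5.4) and (5.6) become

$$\ln P^*=\Big(\frac{14}3\lambda-1\Big)y^2+\Big(-\frac{13}2+\frac{19}3\lambda+\frac{56}3\lambda_1-32\zeta_3\Big)y^3+1222.66\,y^4+O(y^5).\tag{5.7}$$

The logarithm of the prefactor of $P^*$ in (2.3) is

$$-y+\Big(\frac{25}4+\frac{\pi^2}2\Big)y^2+\Big(\frac{295}{24}-\frac{17}{12}\pi^2+19\zeta_3\Big)y^3-780.31\,y^4+O(y^5).$$

Adding the two and exponentiating yields (1.3). Numerically,

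$$\mathcal A=1-0.125\,\varepsilon+0.25240\,\varepsilon^2-0.13652\,\varepsilon^3+0.15303\,\varepsilon^4+O(\varepsilon^5).\tag{5.8}$$

The first three terms are those of [3].

## VI. RADII OF GYRATION

### 6.1 Moments of a graph

In position space, line $l$ is a Brownian bridge of length $\tau_l$. Let $m_l$ be the midpoint of its ends and $\omega_l$ one quarter of their squared distance. Brackets denote insertions in a graph that scales as $M^{-h}$.

Inserting $T=\sum\tau_l$ in a moment of degree $m$ in $\tau$ and $\omega$ multiplies it by $h+m$. Integration by parts in $\tau_l$ gives

$$\langle\tau_l^2\rangle=\langle\omega_l+e\tau_l\rangle,\qquad\langle\tau_l^3\rangle=\langle\tau_l\omega_l+(1+e)\tau_l^2\rangle.$$

Define $K=\langle T^2R_G^2\rangle/d$. For a graph with a leg at $r_0$, define also $H=\langle\int_0^Tdu\,(r_u-r_0)^2\rangle/2d$. Averaging over the bridges gives

$$\begin{aligned}3dK&=3\mathcal C+(h+e)\mathcal D+\tfrac d2(2h+3-e)\mathcal E,\\6dH&=3\Big\langle\sum\tau_l(m_l-r_0)^2\Big\rangle+\mathcal D+d\mathcal E,\end{aligned}\tag{6.1}$$

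where

$$\mathcal C=\Big\langle\sum_{l<l'}\tau_l\tau_{l'}(m_l-m_{l'})^2\Big\rangle,\qquad\mathcal D=\Big\langle\sum\tau_l\omega_l\Big\rangle,\qquad\mathcal E=\Big\langle\sum\tau_l^2\Big\rangle.$$

The graphs $S_2$ and $V_2$ have two vertices. For them $\mathcal C=0$, $\mathcal D=(h+1)\langle\omega\rangle$ and $6dH=4\mathcal D+d\mathcal E$.

The graphs $S_3$ and $V_3$ are triangles. Let side $i$ consist of $n_i$ lines of total length $T_i$. By scaling, $-\omega_i\partial_{\omega_i}$ inserts $\tilde T_i=T_i+n_i(1-e)$. Integrating by parts in the vertex common to sides 1 and 2 therefore gives

$$\big\langle T_3^m\,[\omega_2(2\tilde T_1-d)+(\omega_1+\omega_2-\omega_3)(\tilde T_2-1)]\big\rangle=0.\tag{6.2}$$

For $m=1$, the sum over the six labellings has cubic part $6\mathcal C$. The identities with $m=0$ then remove all moments $\langle T_i\omega_j\rangle$ from (6.1).

Let $r_2$ and $r_3$ be $\langle\omega\rangle$ for $V_2$ and $V_3$, and let $r_S$ be $\langle\omega\rangle$ for a doubled side of $S_3$. We find

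$$\begin{aligned}V_3:&\quad3\mathcal C+(h+e)\mathcal D=3(1-3e)(1-4e)r_3,\\S_3:&\quad3\mathcal C+(h+e)\mathcal D=(1-3e+8e^2)\rho_3-2(1-3e)(1+2e)r_S,\\&\quad6dH-d\mathcal E=(2+8e)\rho_3-4(1-3e)r_S.\end{aligned}\tag{6.3}$$

Appendix C reduces the three remaining moments:

$$\begin{aligned}8e\,r_2&=(3-e)\delta w_2-3b^3,\\(1-6e)(1+2e)r_3&=-2e(2-7e+2e^2)w_3+\tfrac14b^2[\delta(3-11e+14e^2)w_2-(3-10e)b^3],\\3r_S&=-\tfrac13(4-e)\delta S_3+\tfrac43(1-e)(w_2+bS_2)+\tfrac18b[(5-7e)\delta w_2-5b^3].\end{aligned}\tag{6.4}$$

### 6.2 The ring

Each vacuum graph contributes $-K$, times its coefficient, to $W_q$. Equation (3.1) thus gives $Q=1+pz^2Q_2-psz^3Q_3$, with

$$Q_2=\tfrac32K(V_2)-j_2-\delta S_2-\frac{\rho_2}{2-e},\qquad Q_3=K(V_3)-j_3-(1-3e)S_3-\frac{\rho_3}{2-e}.$$

On inserting (5.5), all rational terms cancel:

$$\begin{aligned}(2-e)Q_2&=-\tfrac32\delta\,\Xi-(\tfrac{14}3+2e)\Lambda+O(e^2),\\(2-e)Q_3&=-12\zeta_3+(10-3b)\Xi-\tfrac13(28b+50)\Lambda+O(e).\end{aligned}$$

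The combination $2Q_2/e-Q_3=\frac{19}3\lambda-8\zeta_3+O(e)$ is finite, as it must be. At $n=0$,

$$Q^*=1-\Big(\frac{21}4\zeta_3+\frac73\lambda\Big)y^2-\Big(\frac{445}8\zeta_3+\frac{47}6\lambda+\frac{28}3\lambda_1+3\lambda_2\Big)y^3+O(y^4).\tag{6.5}$$

Equation (2.4) now yields (1.5).

### 6.3 The open chain

Let $H$ and $K$ now be summed over the self-energy graphs, with the coefficients of (3.2). Differentiating $1/\Gamma^{(2)}$ twice gives

$$\chi_q=K_t/U^2+4U_tH_t/U^3-2U_t^2Z/U^4.$$

Here $H_t$ and $K_t$ include the response of $M=t+pg\,\delta W/\delta M$ to the modulation:

$$H_t=\frac H{t'}+\frac{pgW_qU'}{t'^2},\qquad K_t=\frac{K-pgW_q'U_t}{t'^2}-\frac{2pgW_qU_{tt}}{t'}.$$

Introduce $\theta=UU_{tt}/U_t^2$, whose limit is $1-1/\gamma$. Then, exactly,

$$\Theta=1-\frac{2HU}{U'Z}-\frac{KU^2}{2U'^2Z}-\frac Q6\Big(\theta-\frac{UU''}{U'^2}\Big)\Big(2-\theta-\frac{UW_q'}{2U'W_q}\Big).$$

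Since $\theta=pz+O(z^2)$, this expands to

$$\Theta=1-\frac{Q\theta}{12}(5+e-2\theta)+pz^2\Delta_2-psz^3\Delta_3+p^2z^3\Delta_3'+O(z^4),\tag{6.6}$$

where

$$\begin{aligned}\Delta_2&=2H(S_2)+\tfrac12K(S_2)+\tfrac16e(5+e)\delta S_2,\\\Delta_3&=2H(S_3)+\tfrac12K(S_3)+\tfrac14e(5+e)(1-3e)S_3,\\\Delta_3'&=-\tfrac16e(1-5e)S_2-\tfrac14eK(V_2)=\tfrac1{24}+O(e).\end{aligned}$$

Equations (6.1)–(6.4) give

$$\begin{aligned}6d\Delta_2&=19+16e-(40+\tfrac{68}3e)\Lambda+O(e^2),\\6d\Delta_3&=b(38-80\Lambda)+88+\tfrac{110}3\zeta_3-\tfrac{448}3\lambda+O(e).\end{aligned}$$

The pole again cancels under (5.2). At $n=0$,

$$\Theta^*=1-\frac5{12}y-\Big(\frac5{16}+\frac53\lambda\Big)y^2+\Big(\frac{49}{96}+\frac{1415}{144}\zeta_3-\frac{227}{36}\lambda-\frac{20}3\lambda_1\Big)y^3+O(y^4).$$

With (2.4), this yields (1.4), whose second-order part agrees with [4]. Finally, (1.2) gives

$$\begin{aligned}\mathcal A_G&=1-\tfrac76y+12.7405\,y^2-54.411\,y^3+O(y^4),\\\mathring{\mathcal A}_G&=1+y-4.7267\,y^2+53.574\,y^3+O(y^4).\end{aligned}\tag{6.7}$$

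## VII. COMPARISON TO NUMERICAL RESULTS

The following Padé estimates carry no rigorous error bound. We evaluate the prefactors in (2.3) and (2.4) with $\nu=0.587597$ and $\gamma=1.156953$ [20]. This gives $\mathcal A(3)=1.0446\,P^*$, so that only a small correction needs resumming:

$$\ln P^*=\frac{\varepsilon^2}{64}(4.469-9.403\,\varepsilon+19.104\,\varepsilon^2+\dots).$$

At $\varepsilon=1$, the [0/1] and [1/1] approximants of the bracket give $\ln P^*=0.0225$ and $0.0214$. Both lead to

$$A(3)/2\simeq0.176.\tag{7.1}$$

Duplantier found $0.186$ and left open the conflict with the lattice estimates $0.06$–$0.08$ of [2]. He suggested that either the series was unstable or the lattice value too low.

The higher orders favour the second explanation, and so do later enumerations. The cubic lattice has $53\,424\,552\,150\,523\,386$ unrooted, unoriented 32-step polygons [21]. With $\mu=4.68404$ and $R^2\simeq1.220N^{2\nu}$ [20], this single term of (1.1) gives $A/2\simeq0.180$.

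For the gyration radii we apply [0/1] approximants to $Q^*-1$ and to the sum of the $\Delta$ terms in (6.6), after removing the factor $\varepsilon^2$. For the Ising model we use (5.4) at $n=1$, the [1/1] approximant and $\gamma=1.23707$.

| Quantity | Present series | Earlier determination |
|---|---|---|
| $\aleph$ | 0.960 | 0.9595, Monte Carlo [20] |
| $\mathring R_G^2/R^2$ | 0.087 | 0.089(3), field theory [6] |
| $(R_\xi^+)^3$, $n=1$ | 0.01925 | about 0.01926, Monte Carlo [22] |

## APPENDIX A. Reduction of the self-energy graphs

Primes now denote $\partial_x$. Write $\hat F=-\frac14\nabla_k^2F$, so that $\hat G=2G^3-eG^2$ and $\rho_i=\hat S_i(0)$. We use $\int xF'=-(2-e)\int F$ and $\int F_1\hat F_2=\int xF_1'F_2'$.

Let $\Sigma=-\partial_M\Pi=e\Pi+x\Pi'$. The representation $\Pi=b\int_0^1du\,[1+u(1-u)x]^{-e}$ gives

$$\begin{gathered}(x+4)\Sigma=2b-2\delta\Pi,\qquad(x+4)\hat\Pi=e\delta\Pi+2e\Sigma-2\delta\Pi',\\4\hat\Pi=\partial_M^2\Pi-e\Sigma-2\delta\Pi'.\end{gathered}\tag{A.1}$$

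With $F=\Pi G$ and $\Psi=\Sigma-2bG$, partial fractions then give

$$\begin{gathered}3G\Sigma=-\Psi-2\delta F,\qquad3G\Pi'=3\Pi'+\Psi+(2-e)F,\\9G\hat\Pi=-3\hat\Pi-6\delta\Pi'-2(1-e)\Psi-\delta(4-e)F.\end{gathered}\tag{A.2}$$

**Bubble chains.** Put $I_{m,j}=\int\Pi^mG^j$. Integrating $x\partial_x[(x+4)\Pi^mG^j]$ gives

$$3jI_{m,j+1}=[2j+1+(m-3)(2-e)]I_{m,j}+[j-3+(m+1)e]I_{m,j-1}-2mbI_{m-1,j}.\tag{A.3}$$

The combinations $2I_{m,3}-eI_{m,2}$ for $m=1,2,3$ are (4.1).

**Graph b.** The function $S$ obeys the known equation [23]

$$(x+1)(x+9)\hat S+\delta[2(x+5)xS'+(ex+4-e)S]+6b^2=0.\tag{A.4}$$

Let $\dot S=-\partial_MS=xS'-\delta S$. The symmetry of its three lines implies

$$G*\Sigma=\tfrac23\dot S,\qquad G*\hat\Pi=\hat S,\qquad3G*\partial_M^2\Pi=\partial_M^2S+3\hat S+e\dot S.$$

Combined with (A.1) and (A.4), these give

$$3\,G*\Pi'=G\,[4xS'+(2-e)S+3b^2/\delta].\tag{A.5}$$

Likewise, the symmetry of the five lines of $B$ gives

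$$\int S\Sigma=2\bar B,\quad\int\dot S\Sigma=-\tfrac32[r_B+(2-3e)\bar B],\quad4\delta\!\int S\Pi'=-5r_B-(2-3e)\bar B.$$

Define $X_j=\int xS'\Pi G^j$. Integrating (A.5) against $\Pi$ gives the first identity of (4.2). Integrating $X_1$ by parts gives the second. The third follows by applying (A.2) twice to $\rho_b=\int SG^2\hat\Pi$, with $\int SG=V_2$ and $\int SG^2=-w_2$.

**Graph c.** Let $\{F_1F_2\}$ be the tetrahedron carrying $F_1(x)$ and $F_2(x')$ on opposite edges and $G$ on the other four. Apply $\partial_k\cdot k$ in a triangle containing the first edge, and eliminate the squared outer propagator by dimensional analysis. The result is

$$\big\{[4-4e+4x\partial_x+(2-3e+x\partial_x+x'\partial_{x'})x]F_1F_2\big\}+4\!\int(F_1*G)(F_2*G^2)\,G=0.\tag{A.6}$$

A mirror identity holds with the two edges exchanged.

Put $c_j=\{G^j\Pi\}$ and $\sigma_j=\{G^j\Sigma\}$, so that $c_0=V_3$, $c_1=S_c$ and $\sigma_0=-2w_3$. Also put $E_2=\int\dot S\Sigma G$. By (A.2), $3E_2=-6bw_2-2\delta E_1-\int\dot S\Sigma$.

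Using (A.6) for $G\Pi$ and $G^2\Pi$, and its mirror for $G\Sigma$, we get

$$\begin{aligned}\sigma_1&=3c_2-c_1+4w_3+\tfrac43E_1,\\6c_3&=3c_2-(1-4e)c_1+\sigma_2-\sigma_1-\tfrac23E_2,\\\sigma_2-\sigma_1&=-\tfrac12\delta[3\sigma_1+(1-4e)c_1+c_2]+\tfrac12b[(1-3e)S_3+I_{2,2}]+\tfrac13E_2.\end{aligned}$$

These determine $\rho_c=2c_3-ec_2$, the second identity of (4.3).

Next use (A.6) for $G\,x'\Pi$ and its mirror for $G\Pi$, noting that $(x\Pi)*G^2=\frac13(x-1)\dot S+S+2xS'$. Elimination of $\{G^2x'\Pi\}$ leaves

$$\sigma_1=(2-3e)(\tilde S_c-2Y)+\delta c_1+2b(S_3+V_2)+w_3-2\bar B-\tfrac43E_1.$$

Comparing the two expressions for $\sigma_1$ gives the first identity of (4.3).

**Graph d.** Let $[F_1,F_2]=\int F_1(G*F_2)$. Differentiating $S_d(k)$ and using $2l\cdot l'=l^2+l'^2+1-1/G(l-l')$, we obtain

$$\rho_d=[G\hat\Pi,F]+[F,\Pi\hat G]+[G\Pi',F]+[xG\Pi',\Pi G^2]-I_{1,2}\!\int G\Pi'.\tag{A.7}$$

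With $D=(x+x'+1)^2-4xx'$, the angular average $\bar G(x,x')$ of $G(l-l')$ obeys

$$D\,x\partial_x\bar G=[\tfrac12\delta\,x\partial_xD-(1-e)D]\bar G+(1-e)(x'+1-x).$$

Integrate this against $F(x')$ and use $G*((x+1)\Pi)=xS/3+J^2$. For $\mathcal F=G*F$, one finds

$$x(x+4)\mathcal F'+(2+ex)\mathcal F=\tfrac53xS'+\tfrac13(1+e)S-(1-e)S_2\equiv\mathcal N.$$

Hence $[F,\Pi G^j]$ satisfies (A.3) with $m=2$, its last term being replaced by $-\int(2b\mathcal F+\mathcal N\Pi)G^j$. The initial values for $j=0,1$ are $Y$ and $S_d$. One also has $\int\mathcal FG=S_3$ and $4\int\mathcal FG^2=(3e-1)S_3-I_{2,2}$.

The other terms of (A.7) reduce through (A.2), (A.5) and

$$[\hat\Pi,F]=\int xS'F'=-X_2+\tfrac12r_B+\tfrac16(2-e)\Upsilon.$$

The only unreduced term is then $\frac{16}9eX_2$. Integrating (A.4) against $\Pi G^2$ gives

$$16eX_2=5r_B+\tfrac43(2-e)\Upsilon+\delta[2X_1+eY+(4-2e)S_b-2b^2S_2].$$

Collecting terms yields (4.4).

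## APPENDIX B. The five-loop vacuum term

In our coupling, the five-loop term of the vacuum beta function, Eq. (22) of [14], is $\frac14np\,\mathcal Bz_R^4$, where

$$\begin{aligned}128\,\mathcal B={}&-319n^2+13968n+64864+16(3n^2-382n-1700)\zeta_3\\&+96(4n^2+39n+146)\zeta_4-1024(5n+22)\zeta_5.\end{aligned}$$

Equivalently, if $Z_t$ is the minimal renormalization factor of $t$, the coefficient of $e^0z_R^4$ in $-eZ_t^2f_{tt}$ is $p\mathcal B/5$.

Choose $M$ as in Section 5.1, and write

$$-eW''=1+X=M^{-e}\big[1+\tfrac13pj_2z^2-\tfrac14psj_3z^3+\tfrac15pj_4z^4\big].$$

Since $f_{tt}=W''/t'$, we have, with $D_0=1+pg/e$,

$$-eZ_t^2f_{tt}=Z_t^2/D_0+(Z_t/D_0)^2X+O(z_R^5).$$

The first term is 1 plus pure poles. The two-loop mass renormalization gives $Z_t/D_0=1-p(\frac3{2e^2}+\frac5{4e})z_R^2+\dots$.

Let $p\mathcal L_4$ be the $z_R^4$ coefficient of $\mathcal L$. Then $\mathcal B/5$ is the $e^0$ term of

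$$\frac{j_4}5+s^2\Big(\frac{j_2}{e^2}-\frac{3j_3}{4e}\Big)+\frac{cj_2}3-e\mathcal L_4+p\Big[\frac{e^2\mathcal L_2^2}2-\frac{e\mathcal L_2j_2}3-\Big(\frac3{e^2}+\frac5{2e}\Big)\Big(\frac{j_2}3-e\mathcal L_2\Big)\Big].$$

Solving for $j_4^{(0)}$,

$$j_4^{(0)}=\mathcal B+5\,\mathrm{Res}\,\mathcal L_4-5s^2\big(\tfrac{319}2-59\zeta_3+\tfrac92\zeta_4\big)-\tfrac{320}3\kappa_c+5p\big(\tfrac{63}{32}+56\zeta_3\big).$$

The table gives $\mathrm{Res}\,\mathcal L_4=0.088608\,\kappa_a+12.90625\,p-16.712962\,\kappa_c$, and (3.4) follows.

As a check, the coefficient of $p$ comes from the single graph $\int S^2G^2$. Its poles can be found directly from the large-$x$ solution of (A.4). They give $\frac{131}2+280\zeta_3=402.0759$, as in (3.4).

## APPENDIX C. Derivation of (6.4)

Let $h_m=(m+1)e-2$, $D_m=\int\Pi^{m-1}\Pi'$ and $N_m=\int\Pi^{m-1}\partial_M^2\Pi$. By (A.1),

$$4r_m=N_m-eh_mV_m/m-2\delta D_m.$$

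Equation (A.1) also implies

$$\Pi'=\frac{b-\Pi}{2x}-\frac\Sigma4,\qquad(b-\delta\Pi)\,\partial_M^2\Pi=(1+2e)\Sigma^2+\Sigma.$$

Integrate these against $\Pi^{m-1}$ and $\Pi^{m-2}$ respectively, and use $\partial_M^2V_m=h_m(h_m+1)V_m$:

$$\begin{aligned}(2-2e-m)D_m&=-(m-1)bD_{m-1}-\frac{(1-e)h_m}{2m}V_m,\\(m-1)(bN_{m-1}-\delta N_m)&=(1+2e)\Big[\frac{h_m(h_m+1)}mV_m-N_m\Big]+h_{m-1}V_{m-1}.\end{aligned}$$

Starting from $V_1=J^2$ and $N_1=h_1(h_1+1)J^2$, these recursions give $r_2$ and $r_3$. Finally, integrating the second identity of (A.1) against $\Pi G$ gives

$$r_2+3r_S=eS_3-2\delta D_2-(1-e)[(1-e)S_3+I_{2,2}],$$

which is the last line of (6.4).
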